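# Scaling and Reversal of the Einstein–de Haas Twisting Motion in a Dipolar Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spin components of a trapped two-dimensional dipolar Fermi gas counter-rotate during the Einstein–de Haas effect, and we determine the size of this twisting motion. For $N$ atoms of arbitrary spin, the total orbital angular momentum is of order $N\hbar$, while single components reach order $N^{3/2}\hbar$, the largest order that the energy allows. The results hold for the many-body Schrödinger dynamics at zero temperature in the collisionless large-$N$ limit. At weak coupling there are two field resonances where an arbitrarily small seed grows into macroscopic twisting, whose sense is the sign of the energy transferred to the motion. After a uniform spin tilt, twisting occurs for almost all couplings, however strong. For small tilts and early times it reverses along a straight line in the plane of field and scattering length. At leading order the spin-summed Fermi surface is not deformed.

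---

Magnetic atoms such as dysprosium and erbium, whose fermionic isotopes have been cooled to degeneracy [1–3], interact through a force that conserves only the sum of spin and orbital angular momentum. A gas that loses magnetization must therefore rotate. This Einstein–de Haas (EdH) effect was predicted for Bose–Einstein condensates [4,5], where it is resonant in the magnetic field [6], and has now been observed in europium [7]. Related work on fermions concerns spin-flip pumping into the lowest Landau level [8] and spin–orbit instabilities of unpolarized gases [9,10].

The closest work is by Ebling and Ueda [11]. They simulated a mean-field kinetic equation for 500 spin-1/2 atoms and found a twisting motion, in which the two components carry opposite angular momenta much larger than their sum. They attributed it to deformation of the Fermi surface [12]. They also observed that it reverses where the change of kinetic plus trap energy changes sign. To our knowledge, there has been no proof of the effect and no result on its dependence on atom number. In this Letter we supply both, for any spin and without assuming mean-field theory.

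We consider $N$ fermions of mass $m$, spin $F$ and magnetic moment $\mu$, frozen into an axial ground state of width $l_z$. The Hamiltonian is

$$
H=\sum_i\Big[\frac{\mathbf p_i^2}{2m}+\frac{m\omega^2\mathbf r_i^2}{2}+\hbar\omega\,\Omega F_i^z\Big]+\sum_{i<j}V_{ij},
\tag{1}
$$

where $\Omega$ is the Larmor frequency in units of $\omega$. We write $\uparrow$ and $\downarrow$ for the Zeeman states $F$ and $F-1$.

Set $E_F=\sqrt{2N}\hbar\omega=\hbar^2k_F^2/2m$. We measure time in units of $1/\omega$, momentum $p$ in units of $\hbar k_F$, and position $x$ in units of $\hbar k_F/m\omega$. The effective Planck constant is then $\epsilon=(8N)^{-1/2}$. With $E=(|x|^2+|p|^2)/2$, the Fermi sea is the ball $\Gamma=\{E<1/2\}$, of volume $|\Gamma|=\pi^2/2$.

The Fourier transform of the contact and dipolar interactions, multiplied by $k_F^2/4\pi^2\hbar\omega$, is

$$
v(k)=v_c+\frac{2\kappa}{F}\,w(k)\big[(\hat k\cdot\mathbf F_1)(\hat k\cdot\mathbf F_2)-F_1^zF_2^z\big],
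\qquad
w(k)=\frac k2\,e^{\eta^2k^2/2}\,\mathrm{erfc}\frac{\eta k}{\sqrt2}.
\tag{2}
$$

Here $\eta=k_Fl_z$ and $v_c$ is independent of $k$. With $c=\mu_0\mu^2/4\pi F^2$ and scattering length $a$, the two couplings are

$$
\kappa=\frac{Fck_F^3}{2\pi\hbar\omega},\qquad
g=\frac{k_F^2}{\pi\sqrt{2\pi}\,l_z\hbar\omega}\Big[\frac{\hbar^2a}{m}+\frac c3F(2F-1)\Big].
\tag{3}
$$

A two-dimensional model needs an ultraviolet cutoff. We keep the trap levels with $E\le\Lambda$, for a fixed $\Lambda>1/2$. We also multiply $v$ by a smooth radial function of compact support that equals one for $k\le2$. None of our limits depends on these cutoffs.

We let $N\to\infty$ through closed shells at fixed $\Omega,g,\kappa,\eta$, which is the collisionless regime. The Supplemental Material shows that the exact Wigner function then converges, at every time, to the solution of

$$
(\partial_t+D)W=-i[\Omega F^z+\Sigma,W],\qquad
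\Sigma(x,p)=\int d^2q\;\mathrm{tr}_2\big\{[v(0)-v(p-q)\mathsf X]\,W_2(x,q)\big\}.
\tag{4}
$$

Here $D=p\cdot\nabla_x-x\cdot\nabla_p$, and $\mathsf X$ exchanges the two spins. This equation of Landau–Silin type [13] corresponds to the transport and commutator terms of the equation simulated in Ref. [11]. With $\ell=x_1p_2-x_2p_1$, the population and orbital angular momentum of component $\sigma$ obey

$$
\frac{N_\sigma}{N}\to\frac1{|\Gamma|}\int W_{\sigma\sigma},\qquad
\frac{L_\sigma}{\hbar N^{3/2}}\to\frac{\sqrt8}{|\Gamma|}\int\ell\,W_{\sigma\sigma}.
\tag{5}
$$

The total $L=\sum_\sigma L_\sigma$ follows from the exact conservation of $L+\hbar\sum_\sigma\sigma N_\sigma$, and its change is at most of order $N\hbar$.

The power $3/2$ cannot be exceeded. The angular momentum of an oscillator is bounded by its energy divided by $\omega$, so

$$
\sum_\sigma|L_\sigma|\le \frac{E_{\rm kin}+E_{\rm trap}}{\omega}=\frac{2\sqrt2}{3}\hbar N^{3/2}+O(\hbar N).
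$$

Our task is to show that this order is reached.

The polarized Fermi sea is a stationary solution of Eq. (4), so a seed is needed. A small amplitude $u(x,p)$ of the state $\downarrow$ satisfies

$$
i\partial_tu=(-iD-\Omega+g\,\mathcal C+\kappa\mathcal A)u-\kappa\mathcal P\bar u,
\tag{6}
$$

$$
\mathcal Cu=\int(u_p-u_q),\quad
\mathcal Au=-\int w\,[3u_p+2(F-1)(u_p-u_q)],\quad
\mathcal Pu=\int w\,e^{2i\phi}u_q .
\tag{7}
$$

We identify planar vectors with complex numbers and write $p-q=ke^{i\phi}$ and $u_q=u(x,q)$. The integrals run over $|q|^2<1-|x|^2$. The operator $\mathcal P$ creates pairs of flipped atoms.

**Result 1.** *There are universal numbers $0<\lambda\le3\pi/8$ and $0<\tau<1/2$ with the following property. Fix $F$, a tolerance $\delta>0$, and any $\eta>0$ outside a discrete set that does not accumulate at zero. Take $g\neq0$ small enough, and then $\kappa>0$ small enough. Let $\Omega$ lie in one of two windows, of width proportional to $\kappa$, around*

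$$
\Omega_\pm=\pm1+\lambda g+O(g^2+\kappa).
\tag{8}
$$

*Then, for every sufficiently small $d>0$, there are initial states, obtained from the polarized Fermi sea by an arbitrarily small one-body rotation, whose exact evolution reaches*

$$
L\simeq d\,N\hbar,\qquad
\frac{L_\downarrow}{L}\simeq-\frac{L_\uparrow}{L}\simeq\pm\tau\sqrt{8N},\qquad
\Delta(E_{\rm kin}+E_{\rm trap})\simeq\pm d\,N\hbar\omega .
\tag{9}
$$

*Here $\simeq$ means a relative error below $\delta$ for large $N$. For a rotation of size $s_0$, the time needed is $\gamma^{-1}\ln(1/s_0)+O(1)$, with $\gamma$ of order $\kappa$.*

The fraction $d$ depends neither on $N$ nor on the size of the seed. The ratio of twisting to total rotation therefore grows as $\sqrt N$. The signs in Eq. (9) establish, at these resonances, the energy rule seen numerically in Ref. [11].

The origin of the effect can be read from the orbits. Each orbit is the sum of a counterclockwise and a clockwise circular motion, with amplitudes $z_\pm=(x\mp ip)/2$. Near $\Omega=1$, a spin flip adds one quantum to $z_+$, which favors atoms that already circulate counterclockwise. Near $\Omega=-1$, it removes one quantum from $z_-$, which favors clockwise atoms. Either process adds $\hbar$ to $L$. But the selected atom also takes its existing angular momentum, of order $\sqrt N\hbar$, from one component to the other.

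This sorting needs no deformation of the spin-summed distribution. Equation (4) keeps $\mathrm{tr}\,W$ equal to the isotropic Fermi sea at all times, so the deformation invoked in Ref. [11] is absent at the order at which the twisting appears.

For the dysprosium trap of Ref. [11], $\Omega=\pm1$ corresponds to about $\pm48\,\mu$G. The shift $\lambda g$ in Eq. (8) is linear in the scattering length. A simple trial function suggests $\tau\approx1/8$, or about $\sqrt{N/8}$ quanta per flipped atom, but this value is an estimate and not a bound.

We now remove the restriction to weak coupling, using a seed that a radio-frequency pulse can prepare. Let $n=\pi(1-|x|^2)$, and define real functions $h,\tilde h$ by $\mathcal P1=he^{2i\arg p}$ and $\mathcal P(\frac12-E)=\tilde he^{2i\arg p}$. Set

$$
I_1=\int_\Gamma(h\tilde h-|x|^2h^2),\qquad I_2=\int_\Gamma n\,(2h\tilde h-3|x|^2h^2).
\tag{10}
$$

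**Result 2.** *Tilt all spins of the polarized Fermi sea by an angle $\theta$. For every $F$, $\eta>0$ and $t>0$, the limits of $L/\hbar N$, $L_\downarrow/\hbar N^{3/2}$ and $L_\uparrow/\hbar N^{3/2}$ are nonzero for all $(\theta,\Omega,g,\kappa)$ outside a set of measure zero. Their terms of order $\theta^2$ begin in time as*

$$
\frac{L}{\hbar N}\sim\frac{2F\theta^2\kappa^2t^2}{\pi^2}\int_\Gamma h^2,\qquad
\frac{L_\downarrow}{\hbar N^{3/2}}\sim-\frac{L_\uparrow}{\hbar N^{3/2}}\sim\frac{\sqrt8F\theta^2\kappa^2t^4}{\pi^2}\Big(-\frac23I_1\Omega+\frac1{12}I_2g+I_3\kappa\Big),
\tag{11}
$$

*where $I_3$ depends only on $F$ and $\eta$. We have $I_1>0$ for all $\eta$, and $I_2>0$ for all sufficiently small $\eta$.*

At any coupling strength, the early twisting therefore reverses on the line

$$
\Omega=\frac{I_2}{8I_1}\,g+\frac{3I_3}{2I_1}\,\kappa .
\tag{12}
$$

In a thin disk, this line can be crossed by changing either the field or the scattering length. For large positive $\Omega$, the early sense of rotation is opposite to that of the unstable mode at $\Omega_+$, so the sense also depends on the preparation.

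In conclusion, the twisting motion is a property of the many-body dynamics for any spin. It exceeds the EdH rotation by a factor of order $\sqrt N$ and arises because spin flips select atoms by their orbits. Our statements are asymptotic in $N$ and restricted to zero temperature. Result 1 requires $\kappa\ll|g|\ll1$ and suitably chosen seeds, whereas the simulations of Ref. [11] have $\kappa\approx4$. We do not prove the complete demagnetization seen there.

## Supplemental Material

We write $\langle u,u'\rangle=\int_\Gamma\bar uu'$. Constants $C$ never depend on $N$. The passage from Eq. (1) to Eqs. (4) and (5) is proved in the last subsection.

### Interactions and spin dynamics in two dimensions

In three dimensions, the interaction has the Fourier transform

$$
4\pi\hbar^2a/m+4\pi c\,\big[(\hat{\mathbf k}\cdot\mathbf F_1)(\hat{\mathbf k}\cdot\mathbf F_2)-\mathbf F_1\cdot\mathbf F_2/3\big].
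$$

Multiplying by $e^{-k_z^2l_z^2/2}$ and integrating over $k_z/2\pi$ gives Eq. (2), with

$$
w(k)=\int\frac{dk_z}{2\pi}\,e^{-\eta^2k_z^2/2}\frac{k^2}{k^2+k_z^2}=\frac k2\sum_{j\ge0}\frac{(-\eta k/\sqrt2)^j}{(j/2)!},
\tag{S1}
$$

$$
v_c=\frac{k_F^2}{\pi\sqrt{2\pi}\,l_z\hbar\omega}\Big[\frac{\hbar^2a}m+c\big(F_1^zF_2^z-\tfrac13\mathbf F_1\cdot\mathbf F_2\big)\Big].
$$

The eigenvalue of $v_c$ on $|{\downarrow\uparrow}\rangle-|{\uparrow\downarrow}\rangle$ is $g$.

We use solutions $W=1_\Gamma\zeta\zeta^\dagger$ of Eq. (4), where $|\zeta|=1$ and $i(\partial_t+D)\zeta=(\Omega F^z+\Sigma)\zeta$. The nonlinearity is a bounded cubic map on $L^\infty(\Gamma)$, and $|\zeta|$ is conserved. Picard iteration along orbits therefore gives a unique global solution, real-analytic in the couplings and in the tilt angle.

Put $u_j=\zeta_{F-j}/\zeta_F$. The square bracket in Eq. (2) has the matrix elements

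$$
\langle{\uparrow\uparrow}|\cdot|{\uparrow\uparrow}\rangle=-F^2,\quad
\langle{\downarrow\uparrow}|\cdot|{\downarrow\uparrow}\rangle=-F(F-1),\quad
\langle{\downarrow\uparrow}|\cdot|{\uparrow\downarrow}\rangle=\tfrac F2,\quad
\langle{\downarrow\downarrow}|\cdot|{\uparrow\uparrow}\rangle=\tfrac F2e^{2i\phi}.
$$

Linearization gives Eq. (6) for $u=u_1$. The linear equations for $j\ge2$ decouple and contain no pair term, so their evolution is unitary. The full equation has the form

$$
\partial_t\mathbf u=\mathcal L\mathbf u+\mathcal R(\mathbf u),
\tag{S2}
$$

where $\mathcal R$ is real-analytic near zero in $L^\infty$ and begins at second order. We say that a function has winding number $j$ if it acquires the factor $e^{ij\alpha}$ when $x$ and $p$ are rotated by $\alpha$. Equation (S2) preserves the class in which each $u_j$ has winding number $j$.

Let $(Sf)(x,p)=f(x)$, so that $S^*u=\int u\,d^2p$ and $\mathcal C=n-SS^*$. Since $x(t)=x\cos t+p\sin t$, the operator $S^*e^{tD}S$ has a kernel bounded by $|\sin t|^{-2}$. It is also uniformly bounded on every $L^r$. By Riesz–Thorin interpolation, it maps $L^2\to L^4$ and $L^4\to L^\infty$ with norm at most $C|\sin t|^{-1/2}$. Applying these two bounds in turn gives

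$$
0\le f\le C_1+C\int_0^{2\pi}S^*e^{tD}Sf\,dt\quad\Longrightarrow\quad\|f\|_\infty\le C'(C_1+\|f\|_2).
\tag{S3}
$$

### The circulating spin-dipole mode

Orbit averaging is a standard tool for spin waves in weakly interacting trapped gases [14,15]. We use it to find the mode that becomes unstable.

Write $z_\pm=r_\pm e^{i\vartheta_\pm}$. These amplitudes evolve as $e^{\pm it}$, and $E=r_+^2+r_-^2$, $\ell=r_+^2-r_-^2$. At winding number one, the spectrum of $-iD$ consists of odd integers. Let $Q$ project onto its eigenvalue $1$, that is, onto functions $e^{i\vartheta_+}U(r_+,r_-)$. The orbit average of $|x|^2$ is $E$, so

$$
Q\mathcal CQ=\pi(1-E)-QSS^*Q .
$$

The operator $S^*QS$ is a time average of operators $e^{-it}S^*e^{tD}S$, which are compact for $\sin t\ne0$. Thus the essential spectrum of $Q\mathcal CQ$ is $[\pi/2,\pi]$.

With $y=1-|x|^2$, the trial function $z_+$ gives

$$
\frac{\langle z_+,\mathcal Cz_+\rangle}{\|z_+\|^2}=\frac{\int n|p|^2}{2\int|p|^2}=\frac\pi2\,\frac{\int_0^1y^3dy}{\int_0^1y^2dy}=\frac{3\pi}8 .
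$$

Its mean value of $\ell$ is $1/8$. The bottom of the spectrum is therefore an isolated eigenvalue $\lambda\le3\pi/8$. It is positive, because $\mathcal C\ge0$ annihilates only functions of $x$ alone, and no nonzero such function obeys $Du=iu$.

Set $\Xi=\pi(1-E)-\lambda>0$. The eigenfunctions are $\varphi=\Xi^{-1}QSf$, where $f$ maximizes $\|\Xi^{-1/2}QSf\|/\|f\|$, and the maximum equals one. This is the Birman–Schwinger principle. Write $f=xG(|x|)$. Averaging along the orbit $x(t)=(r_++r_-)\cos t+i(r_+-r_-)\sin t$ gives

$$
QSf=e^{i\vartheta_+}\big[(r_++r_-)G_c+(r_+-r_-)G_s\big],
\tag{S4}
$$

where $G_c$ and $G_s$ are the time averages of $G\cos^2t$ and $G\sin^2t$. Both are symmetric under $r_+\leftrightarrow r_-$, as is the phase-space measure. Hence

$$
\|\Xi^{-1/2}QSf\|^2=\int_\Gamma\frac{(r_++r_-)^2|G_c|^2+(r_+-r_-)^2|G_s|^2}{\Xi}.
$$

Replacing $G$ by $|G|$ strictly increases this expression unless $G$ has constant phase on almost every interval $(|r_+-r_-|,\,r_++r_-)$. These intervals exhaust $(0,1)$, so every maximizer has constant phase. It follows that $\lambda$ is simple and that we may take $G\ge0$.

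Normalize $\varphi$. Only the cross term from Eq. (S4) survives multiplication by $\ell$, and we obtain

$$
\tau\equiv\langle\varphi,\ell\varphi\rangle=2\int_\Gamma\frac{\ell^2G_cG_s}{\Xi^2}>0 .
\tag{S5}
$$

Also $\tau<1/2$, because $|\ell|\le E$.

It remains to show that the mode couples to pair creation. Integrating at fixed $k=|p-q|$ defines a function $\mathfrak m$, independent of $\eta$, by

$$
M(\eta)=\langle\varphi,\mathcal P\bar\varphi\rangle=\int_0^2w(k)\,\mathfrak m(k)\,dk .
$$

Equation (S3), applied to $f=S^*\Xi^{-1}QSf$, shows that $f$ is bounded. As $k\to2$, we have $x\to0$, $p\to e^{i\phi}$, $q\to-e^{i\phi}$ and $r_\pm\to1/2$. In this limit:

- $G_c$ stays bounded away from zero, since $G\ge0$ and $G\ne0$.
- $(r_+-r_-)G_s\to0$, since $G\le C/|x|$ makes $G_s$ grow at most logarithmically.
- The phase of $e^{2i\phi}\bar\varphi(x,p)\bar\varphi(x,q)$ tends to zero, since $z_+\to-ip/2$.

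Thus $\mathrm{Re}\,\mathfrak m>0$ near $k=2$. By Eq. (S1), $M$ is entire in $\eta$. If it vanished identically, every moment $\int k^{j+1}\mathfrak m\,dk$ would vanish, forcing $\mathfrak m=0$. Its zeros are therefore isolated, and they form the exceptional set in Result 1.

### Growth of the twisting motion

We prove Result 1 for the upper sign. The lower sign follows in the same way, because $p\to-p$ reverses $D$ and $\ell$ and leaves the operators in Eq. (7) unchanged.

*Linear growth.* We use bounded perturbation theory for isolated parts of a spectrum [16]. For small $g\ne0$, the part of $-iD+g\mathcal C$ near $1$ is unitarily equivalent to $1+g[Q\mathcal CQ+O(g)]$. It thus has a simple isolated eigenvalue $\nu=1+\lambda g+O(g^2)$, with eigenvector $\varphi_g=\varphi+O(g)$. In particular, $M_g=\langle\varphi_g,\mathcal P\bar\varphi_g\rangle\ne0$.

Fix $g$, set $\Omega_+=\nu+\kappa\langle\varphi_g,\mathcal A\varphi_g\rangle$, and take $|\Omega-\Omega_+|<\kappa|M_g|/2$. At $\kappa=0$, the real-linear generator of Eq. (6) is skew-adjoint. It has an isolated zero eigenvalue with real eigenspace $\{\alpha\varphi_g:\alpha\in\mathbb C\}$. To first order in $\kappa$, the motion in this space is

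$$
i\dot\alpha=(\Omega_+-\Omega)\alpha-\kappa M_g\bar\alpha .
$$

The zero eigenvalue therefore splits into two simple real eigenvalues of opposite signs. The positive one is

$$
\gamma=\sqrt{\kappa^2|M_g|^2-(\Omega-\Omega_+)^2}+O(\kappa^2),
$$

and its eigenvector is $\mathbf U_1=e^{i\chi}\varphi_g+O(\kappa)$ for some phase $\chi$.

The generator differs from a skew-adjoint operator by $O(\kappa)$. Its real spectrum thus lies within $C\kappa$ of zero, where these two eigenvalues are the only spectral points. Hence $z-\mathcal L$ is invertible on $L^2$, in the class with the stated winding numbers, for every real $z>\gamma$.

The inverse is also bounded on $L^\infty$. Apart from $-D$ and a purely imaginary multiplier, $\mathcal L$ is an integral operator bounded pointwise by $CSS^*|\mathbf u|$. Integrating $(z-\mathcal L)\mathbf u=\mathbf f$ along orbits gives

$$
|\mathbf u|\le\int_0^\infty e^{-zt}e^{-tD}\big(|\mathbf f|+CSS^*|\mathbf u|\big)\,dt .
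$$

Equation (S3), applied to $S^*|\mathbf u|$, now bounds $\mathbf u$. The same argument bounds $\mathbf U_1$. For large $z$, the inverse has norm at most $1/(z-C)$. Therefore $(j\gamma-\mathcal L)^{-1}$ is bounded on $L^\infty$ uniformly in $j\ge2$.

*Nonlinear growth.* Following the parametrization method for invariant manifolds [17], we insert

$$
\mathbf u(t)=\sum_{j\ge1}s^j\mathbf U_j,\qquad s=s_0e^{\gamma t},
$$

into Eq. (S2). This gives $\mathbf U_j=(j\gamma-\mathcal L)^{-1}[\mathcal R(\mathbf u)]_j$ for $j\ge2$. Since $\mathcal R$ begins at second order, the system is a contraction in the norm $\sum_js_*^j\|\mathbf U_j\|_\infty$ for small $s_*$. The series is thus an exact solution as long as $s\le s_*$, and $s_*$ does not depend on $s_0$.

Normalize $\|\mathbf U_1\|_2=1$. The lost magnetization per atom is $d=s^2/|\Gamma|+O(s^3)$, and

$$
\frac1{|\Gamma|}\int\ell\,W_{\downarrow\downarrow}=d\,[\tau+O(g)+O(\kappa)+O(s)].
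$$

The last two error constants may depend on the parameters fixed before them. Lower Zeeman states contribute $O(s^4)$, and $\int\ell\,\mathrm{tr}W=0$. The component $\uparrow$ therefore carries the opposite value, up to $O(s^4)$.

The last subsection constructs a corresponding initial state with total angular momentum exactly $NF\hbar$. Conservation of this quantity gives $L/\hbar N\to d$, and Eq. (5) gives the ratios in Eq. (9).

Finally, the Zeeman energy released per atom is $\hbar\omega\Omega\,[d+O(s_0^2)]$. The polarized state is a critical point of the interaction energy, which therefore changes by only $O((|g|+\kappa)s^2)\hbar\omega$ per atom. Energy conservation gives the last relation in Eq. (9). This proves Result 1.

### Time evolution of orbital angular momentum after a tilt

To first order in $\theta$, the amplitude is $\theta\sqrt{F/2}$ times the solution of Eq. (6) with $u(0)=1$. We need $\|u\|^2$ and $T(t)=\langle u,\ell u\rangle$. Write Eq. (6) as $\partial_tu=-Du+\mathcal Mu$, and let $b=\mathcal P1=he^{2i\arg p}$.

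*Expansion in time.* In the Dyson series for $T$, the term of order $j$ in $\mathcal M$ is $O(t^j)$. Four symmetries restrict the series:

1. Winding numbers allow only even powers of $\mathcal P$.
2. The reflection $(x,p)\to(\bar x,\bar p)$ reverses $\ell$ and commutes with $D$, $\mathcal C$ and $\mathcal A$. Terms without $\mathcal P$ therefore vanish.
3. This reflection, combined with complex conjugation, reverses both $\ell$ and $\mathcal M$. Even orders therefore vanish.
4. The map $x\to-x$ reverses $D$ and $\ell$. Terms without $D$ therefore vanish.

Up to $O(t^5)$, only the third order remains. The functions $e_j=\mathcal M^j1$ are Lipschitz, so $e^{-tD}e_j=e_j-tDe_j+o(t)$ in $L^2$. Let $(\cdot,\cdot)=\mathrm{Re}\langle\cdot,\cdot\rangle$. Collecting the terms linear in $D$, and using $D\ell=0$, gives $T=T_4t^4+o(t^4)$ with

$$
-12\,T_4=(\ell,\mathcal MDe_2)+(\ell,\mathcal M^2De_1)+4(\ell e_1,\mathcal MDe_1)+2(\ell e_2,De_1).
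\tag{S6}
$$

This expression is $\kappa^2$ times a linear form in $(\Omega,g,\kappa)$. The part containing $\mathcal A$ defines $I_3$.

For $\chi=1$ or $\chi=n$, set $X_\chi=\mathrm{Im}\langle Db,\chi\ell b\rangle$ and $Y_\chi=\mathrm{Im}\langle D(\chi b),\mathcal P\ell\rangle$. We use

$$
\mathcal C1=0,\qquad \mathcal Cb=nb,\qquad \mathcal CDb=nDb,\qquad \mathcal C\ell=n\ell .
$$

The coefficients of $g\kappa^2$ in the four terms of Eq. (S6) are then $-Y_n$, $0$, $-4X_n$ and $2X_n$. Only the third term contains $\Omega\kappa^2$, with coefficient $4(X_1+Y_1)$. Thus

$$
T_4=\kappa^2\Big[-\frac\Omega3(X_1+Y_1)+\frac g{12}(Y_n+2X_n)+\kappa I_3\Big].
\tag{S7}
$$

To evaluate these integrals, resolve $x$ along and perpendicular to $p$. A prime denotes the derivative with respect to $|p|$ at fixed $E$. Since $q\,1_\Gamma=-\nabla_q(\frac12-E)_+$, an integration by parts expresses $\mathcal P\ell$ through $\tilde h$. Omitting the common factor $e^{2i\arg p}$, we have

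$$
D(\chi b)=-x_\parallel(\chi h)'-\frac{2ix_\perp\chi h}{|p|},\qquad
\mathcal P\ell=x_\perp(\tilde h'-|p|h)-\frac{2ix_\parallel\tilde h}{|p|},\qquad
\ell b=-x_\perp|p|h .
$$

Averaging over the direction of $x$ gives

$$
X_\chi=-\int\chi|x|^2h^2,\qquad
Y_\chi=\int|x|^2\Big[\frac{(\chi h\tilde h)'}{|p|}-\chi h^2\Big]=\int\chi\,(2h\tilde h-|x|^2h^2).
$$

In the last step we integrated by parts at fixed $E$. The boundary terms vanish because $h=0$ at $p=0$ and $|x|^2=0$ at the other end.

Hence $X_1+Y_1=2I_1$ and $Y_n+2X_n=I_2$. In addition, $\partial_t\|u\|^2=-2\kappa\,\mathrm{Im}\langle u,\mathcal P\bar u\rangle=4\kappa^2t\|b\|^2+o(t)$. These relations give Eq. (11).

*Signs of $I_1$ and $I_2$.* For a radial kernel $f$, let $h_f$ be the function $h$ with $w$ replaced by $f$. Polar coordinates centered on $p$ give

$$
h_f=\int_{|\sqrt y-|p||}^{\sqrt y+|p|}kf(k)\sin2\phi_0\,dk,\qquad
\cos\phi_0=\frac{k^2+|p|^2-y}{2k|p|}.
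$$

If $|p|^2\ge y$, then $\sin2\phi_0\ge0$. Otherwise, the map $k\to(y-|p|^2)/k$ preserves the interval and the measure $dk/k$. It reverses the sign of $\sin2\phi_0$, which is positive at the larger value of $k$. Therefore $h_f>0$ for $p\neq0$ whenever $k^2f$ is positive and strictly increasing.

By Eq. (S1), $w$ is a positive superposition of the increasing functions $\rho=k^2/(k^2+k_z^2)$. For each of them, the kernels

$$
f_1=w,\qquad f_2=k\,\partial_kw,\qquad f_3=4w/k^2-\partial_kw/k-\partial_k^2w
$$

have $k^2f$ equal to $k^2\rho$, $2k_z^2\rho^2$ and $4\rho^2(3-2\rho)$, respectively. All three are increasing. This has three consequences.

- The kernel $f_1$ gives $h>0$.
- Let $Z(y)=\int_{|p|^2<y}h^2d^2p$. Rescaling $p$ and $q$ by $\sqrt y$ and using $f_2$ shows that $Z(y)/y^3$ is increasing.
- We have $\nabla^2(w\cos2\phi)=-f_3\cos2\phi$. By the divergence theorem, the mean of $w\cos2\phi$ over the circle $|q|^2=y$ strictly decreases with $y$, and so does its mean $h/\pi y$ over the disk. Since $\tilde h(y)=\frac12\int_0^yh(y')dy'$ at fixed $p$, it follows that $\tilde h>yh/4$.

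Combining them gives

$$
I_1>\pi\int_0^1\Big(\frac54y-1\Big)Z\,dy\ge0,\qquad
I_2>\pi^2\int_0^1y\Big(\frac72y-3\Big)Z\,dy .
$$

The first integral vanishes for $Z\propto y^3$, so it is nonnegative when $Z/y^3$ increases. At $\eta=0$ we have $w=k/2$ and $Z\propto y^4$, and the second integral vanishes. Thus $I_2>0$ at $\eta=0$ and, by continuity, for small $\eta$.

*Arbitrary times and couplings.* At $g=0$, the first-order part of $u$ with winding number two is

$$
\beta=i\kappa e^{-i\Omega t}\int_0^te^{(2i\Omega-D)t'}b\,dt' .
$$

At order $\kappa^2$, the norm $\|u\|^2$ grows by $2\|\beta\|^2$, and $\partial_tT=-2\kappa\,\mathrm{Im}\langle\beta e^{i\Omega t},\ell b+\mathcal P\ell\rangle$. Symmetry 3 makes $T$ odd in $\Omega$ at this order, so

$$
T=2\kappa^2\int_0^t(t-t')\sin(2\Omega t')\,\mathrm{Im}\langle e^{-t'D}b,\ell b+\mathcal P\ell\rangle\,dt' .
$$

The last factor in the integrand has slope $-2I_1\ne0$ at $t'=0$. By uniqueness of Fourier transforms, neither $T$ nor $\beta$ vanishes identically in $\Omega$, for any $t>0$.

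The three limits in Result 2 are therefore nonzero real-analytic functions of $(\theta,\Omega,g,\kappa)$. Their zero sets have measure zero, which completes the proof.

### Many-body dynamics at large $N$

This auxiliary step uses the method of counting excitations above a Slater determinant [18,19]. We add a time average, since exchange is of leading order here.

**Lemma.** *Let $W=1_\Gamma\zeta\zeta^\dagger$ solve Eq. (4). Suppose that the initial state is a Slater determinant whose Wigner function converges to $W(0)$ in $L^2$. Then, at each time, the exact Wigner function converges to $W(t)$ in $L^2$. The interaction energy per atom converges to $\hbar\omega\int\mathrm{tr}(\Sigma W)/2|\Gamma|$.*

*Step 1: bounded fields.* In the coordinate $\xi=x/\epsilon$, the pair potential is an integrable function independent of $N$. Let $\Pi$ be the cutoff projector, whose rank is $O(N)$. Call a family $f_\xi$ in its range a frame if

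$$
\|f_\xi\|\le C,\qquad\int d^2\xi\,|f_\xi\rangle\langle f_\xi|\le C .
$$

Then $\int\|f_\xi\|^2\le CN$. The vectors $\Pi(\delta_\xi\otimes|\sigma\rangle)$ form a frame, by $\Pi\le e^{\Lambda-\hat E}$ and Mehler's formula for the oscillator kernel. Bounded operators and shifts of $\xi$ map frames to frames.

In the interaction picture, the interaction $\hat V(t)$ is thus a superposition, with bounded total weight, of monomials

$$
\int d^2\xi\;a^\dagger(f^1_\xi)\,a^\dagger(f^2_\xi)\,a(f^3_\xi)\,a(f^4_\xi).
$$

Since $\|a(f)\|=\|f\|$, each monomial has norm at most $CN$.

The commutator of two monomials also has norm at most $CN$. To see this, expand it in contractions $K(\xi,\xi')=\langle f_\xi,f'_{\xi'}\rangle$. Each $K$ is bounded, defines a bounded operator on $L^2$, and satisfies $\int|K|^2d^2\xi'\le C\|f_\xi\|^2$. Terms with one contraction are bounded by the Cauchy–Schwarz inequality in $\xi$ and $\xi'$. Terms with several contractions are bounded by $\iint|KK'|\le CN$.

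The frame bounds likewise show that the Hartree–Fock potential $\Sigma(P)$ is bounded by $C\|P\|$, both in operator norm and in Hilbert–Schmidt (HS) norm.

*Step 2: counting excitations.* Let the projector $P_t$ solve the time-dependent Hartree–Fock equation. In the interaction picture, $\|\dot P_t\|\le C$. Let $\mathcal N$ count particles outside $P_t$ and holes inside it, and let $\beta$ now denote the corresponding annihilation operators.

Normal order $\hat V$ with respect to $P_t$. Its quadratic part cancels the time dependence of $\mathcal N$, so only the quartic part changes $\langle\mathcal N\rangle$. Quartic terms containing both creators and annihilators have expectation at most $C\langle\mathcal N\rangle$, since $\int\beta_\xi^\dagger\beta_\xi\le C\mathcal N$. The remaining terms are $X$, which creates four excitations, and its adjoint.

On an interval $[t,t+t_0]$ with $t_0\le1$, freeze the projector and the state at time $t$. By Step 1, this changes $\langle X\rangle$ by at most $CNt_0$. We may then replace $X$ by its time average $\bar X$, which is built from the averaged two-body potential $\bar V$.

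Write $\bar X^\dagger=\frac14\sum_\alpha T_\alpha\beta_\alpha$, with $T_\alpha=[\bar X^\dagger,\beta_\alpha^\dagger]$ and $\alpha$ running over an orthonormal basis. Then

$$
|\langle\bar X\rangle|\le C\langle\mathcal N\rangle+C\sum_\alpha\langle T_\alpha T_\alpha^\dagger\rangle .
$$

Normal order the last sum. Its uncontracted part is $-\sum T_\alpha^\dagger T_\alpha\le0$. Its fully contracted part is at most $C\|\bar V\|_{\rm HS}^2$. Every other part contains at least two kernels $K$, one of them from the sum over $\alpha$. Such a part is bounded by

$$
C\iint|KK'|\,\|\beta_\xi\Psi\|\,\|\beta'_{\xi'}\Psi\|\le C\langle\mathcal N\rangle,
$$

by the Schur test.

To bound $\|\bar V\|_{\rm HS}$, replace each $\Pi$ by $e^{-\hat E}$, at the cost of a constant. The squared norm becomes a double time average of integrals containing four oscillator propagators. For a time difference $t'$, Mehler's formula bounds each propagator by $\epsilon/2\pi|\sinh(2\epsilon+it')|$. Its squared HS norm is at most $CN$. Using the first bound for two propagators and the second for the other two gives

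$$
\|\bar V\|_{\rm HS}^2\le\frac{CN}{t_0}\int_0^{t_0}\frac{\epsilon^2\,dt'}{\epsilon^2+\sin^2t'}\le\frac{CN\epsilon}{t_0}.
$$

Altogether,

$$
\langle\mathcal N\rangle_{t+t_0}-\langle\mathcal N\rangle_t\le Ct_0\big[\langle\mathcal N\rangle_t+Nt_0+N\epsilon/t_0\big].
$$

Choosing $t_0=\sqrt\epsilon$ and iterating yields $\langle\mathcal N\rangle_t\le Ce^{Ct}N\sqrt\epsilon$.

The exact one-body density matrix $\hat W$ satisfies $\|\hat W-P\|_{\rm HS}^2\le2\,\mathrm{tr}\,\hat W(1-P)=\langle\mathcal N\rangle$. The $L^2$ norm of a Wigner function is $2\pi\epsilon$ times the HS norm, so the exact and Hartree–Fock Wigner functions approach each other. The same normal ordering shows that the two interaction energies differ by $O(\sqrt{N\langle\mathcal N\rangle})=o(N)$.

*Step 3: semiclassical limit.* Write $A\sim f$ if $\|A\|$ stays bounded and the Wigner function of $A$ converges to $f$ in $L^2$. We use standard properties of coherent-state quantization $\mathrm{Op}$ [20]:

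- $\|\mathrm{Op}(f)\|\le\|f\|_\infty$, and $\mathrm{Op}(f)\sim f$ for bounded $f$ of compact support.
- $\mathrm{Op}$ maps the classical oscillator flow exactly onto the quantum one.
- $\Pi\sim1_{E<\Lambda}$, and coherent states centered in $\Gamma$ lie in the range of $\Pi$ up to $o(1)$.

For bounded symbols, $A\sim f$ and $A'\sim f'$ imply $AA'\sim ff'$. This holds for smooth symbols of compact support by the Moyal expansion, and extends by $L^2$ approximation because the operator norms are bounded.

Put $A_t=\Pi\,\mathrm{Op}(W_t)\Pi$. The Wigner function of its exchange potential is exactly a momentum convolution of the kind in Eq. (4), which is bounded on $L^2$. Its direct potential is determined by its density, smeared over a length $\epsilon$. This density, after rescaling, is bounded and converges in $L^1$ to $\int W_t\,d^2p$. Hence $\Sigma(A_t)\sim1_{E<\Lambda}\Sigma[W_t]$.

It follows that $A_t$ solves the Hartree–Fock equation up to an error whose Wigner function tends to zero in $L^2$, boundedly in $t$. The bounds on $\Sigma$ from Step 1 and Grönwall's inequality give $P_t\sim W_t$. This proves the Lemma. Equation (5) follows because $\hat\ell\Pi\sim\ell\,1_{E<\Lambda}$.

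*Initial states.* The tilted Fermi sea satisfies the hypothesis directly. For Result 1, choose a Hermitian matrix $Y(x,p)=O(s_0)$, supported in $\Gamma$, with $e^{-iY}|F\rangle=\zeta(0)$. The winding numbers allow $Y$ to be invariant under joint rotations of space and spin.

Let $\Pi_0$ project onto the filled shells, and apply $\exp[-i\Pi_0\mathrm{Op}(Y)\Pi_0]$ to every atom of the polarized Fermi sea. By the product rule, the resulting Slater determinant has limiting Wigner function $W(0)$. The rotation commutes with the total angular momentum, which therefore equals $NF\hbar$ exactly.
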